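# Toeplitz determinants with regularly varying singularities, and random walks killed outside an interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fisher–Hartwig formula gives the asymptotic behavior of a Toeplitz determinant when the singularities of the symbol are exact powers. We extend it, with the exact constant, to regularly varying singularities. The logarithm of the regular factor may be complex valued and unbounded, and is only required to have $L^3$ modulus of continuity $o(h^{1/3})$. As a consequence, we find the asymptotic behavior of the determinant associated with an aperiodic random walk killed outside an interval, for every walk attracted to a strictly stable law of index $\alpha>1/3$. The number $1/3$ is sharp in both statements. The proof rests on a uniform upper bound, obtained from the Wiener–Hopf factorization of a smoothed symbol.

## 1. Introduction

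Toeplitz determinants with singular symbols arise in statistical mechanics, random matrix theory, time series and the theory of random walks. Their asymptotic behavior is well understood when each singularity is an exact power. In the last two subjects, however, the natural hypothesis is regular variation. The purpose of this paper is to determine the asymptotics under that hypothesis.

For an integrable $2\pi$-periodic function $f$ with Fourier coefficients $f_k$, let
$$T_n(f)=(f_{j-k})_{0\le j,k<n},\qquad D_n(f)=\det T_n(f).$$
For $a,b\in\mathbb C$, put $\lambda_{a,b}(\theta)=a\log(1-e^{i\theta})+b\log(1-e^{-i\theta})$, with principal branches. We consider symbols $f=e^{\ell}$ with
$$\ell(\theta)=V(\theta)+\sum_{j=1}^m\lambda_{a_j,b_j}(\theta-\theta_j),\tag{1.1}$$
where $m\ge0$, the points $z_j=e^{i\theta_j}$ are distinct, and
$$\operatorname{Re}(a_j+b_j)>-1,\qquad |\operatorname{Re}(a_j-b_j)|<1.\tag{1.2}$$
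The customary root and jump parameters are $(a_j+b_j)/2$ and $(a_j-b_j)/2$. Write $V_\pm(\theta)=\sum_{k\ge1}V_{\pm k}e^{\pm ik\theta}$, and let $G$ be the Barnes function. If $V$ is infinitely differentiable, then
$$\begin{aligned}D_n(f)\sim{}&\exp\Big(nV_0+\sum_{k\ge1}kV_kV_{-k}\Big)\prod_{i\ne j}(1-z_j/z_i)^{-a_ib_j}\\&\times\prod_j n^{a_jb_j}e^{-a_jV_-(\theta_j)-b_jV_+(\theta_j)}\frac{G(1+a_j)G(1+b_j)}{G(1+a_j+b_j)}.\end{aligned}\tag{1.3}$$
This formula goes back to a conjecture of Fisher and Hartwig [14]. It was proved in increasing generality by Widom [28], Basor [1], Böttcher and Silbermann [5] and Ehrhardt [13]; see Theorem 1.1 of [9]. Deift, Its and Krasovsky [10] showed that it suffices to have $\sum|k|^s|V_k|<\infty$ for some $s$ above an explicit threshold, which is at least $1$.

Two classes of symbols motivate going further. The first consists of the regularly varying spectral densities
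$$f(\theta)=|1-e^{i\theta}|^{2d}L(1/|\theta|),\qquad 0<|\theta|\le\pi,\tag{1.4}$$
where $d>-1/2$ and $L$ is slowly varying.

For the second, let $(S_m)$ be a random walk on $\mathbb Z$ with step $X$, and put $p_k=\mathbb P(X=k)$ and $\phi(\theta)=\mathbb Ee^{i\theta X}$. Then $D_n(1-\phi)=\det(I-\mathbf p_n)$, where $\mathbf p_n$ is the transition matrix of the walk killed outside $\{0,\dots,n-1\}$. We assume that the walk is aperiodic, meaning that $\phi(\theta)\ne1$ for $0<|\theta|\le\pi$. We also assume that, suitably normed but not centered, it converges to a nondegenerate strictly stable variable $Y$ of index $\alpha\in(0,2]$. With $\rho=\mathbb P(Y>0)$, this is the domain of attraction condition
$$1-\phi(\theta)\sim\theta^\alpha L(1/\theta)\,e^{-i\pi\alpha(\rho-1/2)}\qquad\text{as }\theta\downarrow0,\tag{1.5}$$
where $L$ is slowly varying. Necessarily $\alpha|2\rho-1|<1$. The link between random walks and Toeplitz determinants is due to Kac [20]. The inverse of $T_n(1-\phi)$ was studied for symmetric walks by Spitzer and Stone [27] and Kesten [21].

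Under (1.4) or (1.5), the right side of (1.3) generally has no meaning. The function $V$ behaves like $\log L(1/|\theta|)$, so it has no value at the singular point, and $\sum kV_kV_{-k}$ may diverge. Under (1.5), the symbol is also complex valued and may be nowhere differentiable. Even a logarithmic singularity is an obstacle for the Riemann–Hilbert method, because no local parametrix is known; see Conway and Deift [8] and Deift and Piorkowski [11], who treat particular logarithmic weights on an interval. Inoue [18] found the asymptotics of partial autocorrelations under regular variation assumptions. These give the leading term of $\log D_n-n\ell_0$, but not an equivalent for $D_n$. As far as we know, no such equivalent has been available for either class.

We show that (1.3) survives once it is written in terms of
$$Q_n(\ell)=n\ell_0+\sum_{k\ge1}\min(k,n)\,\ell_k\ell_{-k},\qquad F_n(\ell)=D_n(e^\ell)\,e^{-Q_n(\ell)}.\tag{1.6}$$
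For a class of $V$ that covers both examples, $F_n(\ell)$ converges to an explicit limit which does not depend on $V$.

The normalization in (1.6) is a familiar one. It consists of the first two cumulant terms for a linear statistic of a Haar unitary matrix, and Diaconis and Evans [12] proved a central limit theorem when the variance is slowly varying. For bounded symbols of low smoothness, expansions involving regularized determinants are given in Chapter 10 of [6]. The closest recent work is that of Bradinoff and Duits [7], who separate the quadratic term from the higher cumulants when the Fourier coefficients decay at the slow rate typical of Fisher–Hartwig singularities. A finite $n$ quadratic term also appears in Klich and Rajagopal [22]. Our concern is the exact limit of $F_n$, for symbols that may be much rougher. The passage from uniform bounds to limits by analyticity has a precedent in Johansson's proof of the strong Szegő theorem [19], and the exponent $1/3$ is suggested by Peller's description of Hankel operators in Schatten classes [24].

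The paper is arranged as follows. Section 2 introduces the function classes and states the uniform bound on which the rest depends. The main results are in Section 3. The bound is proved in Section 4 and the general asymptotic formula in Section 5. Random walks are treated in Section 6, and Section 7 shows that $1/3$ cannot be lowered. The letters $C$ and $c$ stand for positive constants that may differ between occurrences.

## 2. Smoothness classes and weights

Functions on the circle are regarded as $2\pi$-periodic functions on $\mathbb R$, and are identified with the corresponding multiplication operators. Let $\mu$ be normalized Lebesgue measure on the circle, $\|\cdot\|_s$ the norm of $L^s(\mu)$, and $e_k(\theta)=e^{ik\theta}$. Put
$$\Delta_hu=u(\cdot+h)-u,\qquad [u]=\sup_{h>0}h^{-1/3}\|\Delta_hu\|_3 .$$
Let $\mathcal B$ be the Besov space of complex $u\in L^3$ with $[u]<\infty$, and let
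$$\mathcal B_0=\{u\in\mathcal B:\ \|\Delta_hu\|_3=o(h^{1/3})\text{ as }h\downarrow0\}.$$

Direct integration shows that $\lambda_{a,b}\in\mathcal B$. The space $\mathcal B_0$ contains all Hölder functions of exponent greater than $1/3$. By the Hausdorff–Young inequality, it also contains every $u$ with $\sum_{N\le|k|<2N}|u_k|^{3/2}=o(N^{-1/2})$. In particular, it contains the Sobolev space $H^{1/2}$ and all $u$ with $u_k=o(1/|k|)$.

Set $u^*=\sum_k\operatorname{sgn}(k)u_ke_k$. By M. Riesz's theorem, $[u^*]\le C[u]$.

For a bounded interval $I$, let $\langle u\rangle_I$ be the average of $u$ over $I$, and let $o_I(u)=\langle|u-\langle u\rangle_I|^3\rangle_I^{1/3}$. If a family of intervals of common length $H$ covers each point of the circle a bounded number of times, then
$$\sum_Io_I(u)^3\le CH^{-2}\int_{|h|\le H}\|\Delta_hu\|_3^3\,dh\le C[u]^3.\tag{2.1}$$
It follows that $o_I(u)\le C[u]$ for every $I$, so $\mathcal B\subset\mathrm{BMO}$.

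For real $u$, define
$$A(u)=\sup_I\big\langle e^{u-\langle u\rangle_I}\big\rangle_I .$$
By the John–Nirenberg inequality (Chapter VI of [15]), there is $c_0>0$ such that
$$A(u)\le2\qquad\text{whenever }[u]\le c_0 .\tag{2.2}$$
If $1/q=1/q_1+1/q_2$ and $J$ is a probability density on the circle, the inequalities of Hölder and Jensen give
$$A(qu+qv)\le A(q_1u)A(q_2v),\qquad A(J*u)\le A(u).\tag{2.3}$$
Also $A(tu)\le A(u)$ for $0\le t\le1$.

If $A(\pm u)\le K$, then $e^{\pm u}$ are Muckenhoupt $A_2$ weights. Hence the Hardy–Littlewood maximal operator and the Riesz projection are bounded on $L^2(e^{\pm u}\mu)$, with bounds depending only on $K$; see [23] and [17].

We write $\|\cdot\|$ for the operator norm on $L^2(\mu)$ and $\|\cdot\|_{S_s}$ for the Schatten norms. Suppose $T$ is bounded and has a kernel with $\int|T(x,y)|^2\mu(dy)\le\kappa$ for all $x$. Interpolating between $s=2$ and $s=\infty$ gives
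$$\|uT\|_{S_s}\le\kappa^{1/s}\|T\|^{1-2/s}\|u\|_s,\qquad 2\le s\le\infty.\tag{2.4}$$
The same holds for $Tu$ when the roles of $x$ and $y$ are exchanged. We will also use the following bound for finite rank $B$ (Theorem 9.2 of [25]):
$$|\det(I+B)|\le\exp\big\{\operatorname{Re}\big(\operatorname{tr}B-\tfrac12\operatorname{tr}B^2\big)+C\|B\|_{S_3}^3\big\}.\tag{2.5}$$

For $K\ge1$ and $1<q\le3/2$, let $\mathcal A(K,q)$ be the set of $\ell\in\mathcal B$ with
$$[\ell]\le K,\qquad A(q\operatorname{Re}\ell)\le K,\qquad A(\pm q\operatorname{Re}\ell^*)\le K .$$
For such $\ell$ we have $e^\ell\in L^q$, so $F_n(\ell)$ is defined. The following estimate, proved in Section 4, is the basis of our approach. It makes no assumption on the number or form of the singularities.

**Theorem 2.1.** *There are $C$ and $n_0$, depending only on $K$ and $q$, such that $|F_n(\ell)|\le C$ for all $\ell\in\mathcal A(K,q)$ and $n\ge n_0$.*

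## 3. Statement of results and outline of the method

Let $\gamma$ be Euler's constant, and set
$$\mathcal E(a,b)=e^{-(1+\gamma)ab}\,\frac{G(1+a)G(1+b)}{G(1+a+b)} .$$

**Theorem 3.1.** *Let $\ell$ be given by (1.1), where (1.2) holds and $V\in\mathcal B_0$. Then $e^\ell$ is integrable and, as $n\to\infty$,*
$$D_n(e^\ell)\sim\exp\Big(n\ell_0+\sum_{k\ge1}\min(k,n)\ell_k\ell_{-k}\Big)\prod_{j=1}^m\mathcal E(a_j,b_j).\tag{3.1}$$

For smooth $V$ this is (1.3), and for $m=0$ and $V\in H^{1/2}$ it is the strong Szegő theorem. We do not treat jump parameters outside the range (1.2), for which smooth symbols are covered in [13] and [9].

The effect of a slowly varying factor can be made explicit.

**Corollary 3.1.** *Let $f$ be given by (1.4), where $L$ is positive and continuously differentiable on $[1/\pi,\infty)$, and $xL'(x)/L(x)\to0$ as $x\to\infty$. With $V(\theta)=\log L(1/|\theta|)$,*
$$D_n(f)\sim\frac{G(1+d)^2}{G(1+2d)}\,n^{d^2}L(n)^{-d}\exp\Big((n+d)V_0+\sum_{k\ge1}\min(k,n)V_k^2\Big).$$

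Every slowly varying function is asymptotic to one of this kind [3]. For example, if $L(x)=(\log4x)^s$, then $V\in H^{1/2}$ and $D_n(f)\sim Ce^{nV_0}n^{d^2}(\log n)^{-ds}$.

For random walks, the answer is expressed through the harmonic renewal measure
$$c_k=\sum_{m\ge1}\frac{\mathbb P(S_m=k)}m,\qquad k\in\mathbb Z .$$

**Theorem 3.2.** *Assume the walk is aperiodic and (1.5) holds. If $\alpha>1/3$, then*
$$\det(I-\mathbf p_n)\sim\mathcal E\big(\alpha\rho,\alpha(1-\rho)\big)\exp\Big(-nc_0+\sum_{k\ge1}\min(k,n)c_kc_{-k}\Big).\tag{3.2}$$
*The same is true for $\alpha\le1/3$, provided $p_k=O(|k|^{-1-\alpha}L(|k|))$. If $\alpha>1/2$, then $e^{nc_0}\det(I-\mathbf p_n)$ is regularly varying with index $\alpha^2\rho(1-\rho)$.*

Thus, when $\alpha>1/3$, no local assumption on the steps is needed. Neither occurrence of $1/3$ can be improved.

**Theorem 3.3.** (i) *There is a real function $V$, Hölder continuous of exponent $1/3$, for which (3.1) fails with $m=0$. In particular, $\mathcal B_0$ cannot be replaced by $\mathcal B$.*

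(ii) *For each $\alpha\le1/3$, there is an aperiodic symmetric walk satisfying (1.5) for which the ratio of the left side of (3.2) to the right side has lower limit $0$.*

The limit in Theorem 3.1 is transferred from the smooth case. Since $F_n$ is analytic in $\ell$, Theorem 2.1 makes the sequence $(F_n)$ equicontinuous. A limit known when $V$ is a trigonometric polynomial then persists on the closure of these polynomials in $\mathcal B$, which is $\mathcal B_0$.

To prove Theorem 2.1, we write $\ell=U+W$, where $U$ is a trigonometric polynomial whose degree is a small multiple of $n$. The Wiener–Hopf factors of $e^U$ describe $T_n(e^U)^{-1}$ up to an error bounded in trace norm. The remainder satisfies $n\|W\|_3^3=O(1)$, so it matters only to second order.

## 4. Proof of Theorem 2.1 and related results

Fix $\ell\in\mathcal A(K,q)$. In this section, constants depend only on $K$ and $q$. Adding a constant to $\ell$ changes neither the hypothesis nor $F_n(\ell)$, so we take $\ell_0=0$.

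For an integer $M\ge1$, let $J_M$ be the Jackson kernel. This is the multiple of $(\sin(Nt/2)/\sin(t/2))^4$, with $N=\lfloor M/2\rfloor+1$, whose $\mu$-integral is $1$. It is a nonnegative trigonometric polynomial of degree at most $M$, and
$$J_M(t)+M^{-1}|J_M'(t)|\le CM(1+M|t|)^{-4},\qquad|t|\le\pi .$$
Set
$$U=J_M*\ell,\qquad W=\ell-U,\qquad g=e^U,\qquad\psi=e^{-U^*/2},$$
and write $g^{\pm1/2}=e^{\pm U/2}$.

**Lemma 4.1.** *For $v=U$ and $v=U^*$,*
$$\|W\|_3\le CM^{-1/3},\quad[v]\le C,\quad\|v'\|_3\le CM^{2/3},\quad\|v'\|_\infty\le CM,\tag{4.1}$$
$$|v(x)-v(y)|\le C\log(2+M|x-y|).\tag{4.2}$$
*For $u=\pm\operatorname{Re}U^*$ we have $A(qu)\le K$, and*
$$e^{u(x)-\langle u\rangle_I}\le C(1+M|I|)^{1/q}\qquad\text{for }x\in I.\tag{4.3}$$

*Proof.* We have $W=-\int J_M(t)\Delta_{-t}\ell\,\mu(dt)$ and $U'=\int J_M'(t)\Delta_{-t}\ell\,\mu(dt)$, and $U^*=J_M*\ell^*$. The first three bounds in (4.1) follow from Minkowski's inequality. The fourth follows from Nikolskii's inequality $\|v'\|_\infty\le CM^{1/3}\|v'\|_3$.

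By the BMO bound, the averages of $v$ over an interval and over a subinterval of half the length differ by at most $C$. On intervals of length at most $1/M$, the oscillation of $v$ is at most $C$. Together these give (4.2).

The bound on $A(qu)$ follows from (2.3). Inequality (4.3) is clear if $|I|\le1/M$. Otherwise, choose $I'\subset I$ of length $1/M$ containing $x$. Then
$$e^{q(u(x)-\langle u\rangle_I)}\le C\big\langle e^{q(u-\langle u\rangle_I)}\big\rangle_{I'}\le CKM|I|.\qquad\square$$

The next lemma shows that the large values of a function contribute to its exponential in proportion to its third moment.

**Lemma 4.2.** *Let $\tau\ge1$, and let $v$ be a complex function on $I$. Assume $\langle|v|\rangle_I\le\tau$, and $\langle e^{\operatorname{Re}(v-\langle v\rangle_{I'})}\rangle_{I'}\le\tau$ for all subintervals $I'$. Then*
$$\int_{I\cap\{|v|>\tau\}}e^{\operatorname{Re}v}\,dx\le e^{2\tau}\int_I|v|^3\,dx .$$

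*Proof.* The Calderón–Zygmund decomposition gives disjoint subintervals $I'$ with $\tau<\langle|v|\rangle_{I'}\le2\tau$, outside which $|v|\le\tau$ a.e. On each of them,
$$\int_{I'}e^{\operatorname{Re}v}\,dx\le\tau e^{2\tau}|I'|,\qquad|I'|\le\tau^{-3}\int_{I'}|v|^3\,dx .$$
Now sum over $I'$. $\square$

Divide the circle into $M$ equal intervals. On each, $\langle|W|\rangle_I\le C$ and $U$ has bounded oscillation, by (4.1). Since $A(\operatorname{Re}\ell)\le K$, Lemma 4.2 applies to $W$ with a constant $\tau$. Treating the sets $\{|W|\le\tau\}$ and $\{|W|>\tau\}$ separately, we obtain
$$\big\|e^W-1-W-\tfrac12W^2\big\|_1\le C\|W\|_3^3\le C/M.\tag{4.4}$$

Let $H_{<m}$ and $H_{\ge m}$ be the closed spans of the $e_k$ with $k<m$ and $k\ge m$, and let $P_{<m}$ and $P_{\ge m}$ be the orthogonal projections onto them. Let $P$ be the orthogonal projection onto $\mathcal P_n=\operatorname{span}\{e_0,\dots,e_{n-1}\}$. Define the idempotents
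$$R_1=\psi P_{<0}\psi^{-1},\qquad R_2=\psi^{-1}P_{\ge n}\psi .$$

**Lemma 4.3.** *We have $\|R_1\|+\|R_2\|\le C$. If $n\ge4M$, then*
$$\|R_1R_2\|_{S_1}+\|R_2R_1\|_{S_1}\le C(M/n)^2 .$$

*Proof.* The weights $|\psi|^{\pm2}$ satisfy the $A_2$ condition uniformly, and $P_{\ge m}=e_mP_{\ge0}e_{-m}$. This gives the first assertion. With $\chi=\psi^{-2}$, it also shows that
$$Y_m=\psi P_{<0}\,\chi\,P_{\ge m}\psi$$
satisfies $\|Y_m\|\le C$ for all $m\ge0$. Note that $Y_n=R_1R_2$.

Put
$$\nu=-i(U^*)'=\sum_k|k|U_ke_k .$$
Then $(\nu\chi)_l=l\chi_l$ for all $l$. Fix $m\ge M$. For $t>0$, let $\Gamma_t^-$ and $\Gamma_t^+$ be the Fourier multipliers with symbols $e^{kt}1_{\{k<0\}}$ and $e^{-kt}1_{\{k\ge m\}}$. Comparing matrix entries,
$$P_{<0}\,\chi\,P_{\ge m}=-\int_0^\infty\Gamma_t^-\,\nu\chi\,\Gamma_t^+\,dt .$$
Since $\nu$ has degree at most $M$, we have $\Gamma_t^-\nu=\Gamma_t^-\nu P_{<M}$. Hence
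$$Y_m=-\int_0^\infty\big(\psi\Gamma_t^-\psi^{-1}\nu\big)\big(e_MY_{m-M}e_{-M}\big)\big(\psi^{-1}\Gamma_t^+\psi\big)\,dt.\tag{4.5}$$

The operator $\Gamma_t^-$ is $P_{<0}$ followed by a Poisson integral, and the Poisson integral is dominated by the maximal operator. Likewise, $e^{mt}e_{-m}\Gamma_t^+e_m$ is $P_{\ge0}$ followed by a Poisson integral. Thus
$$\|\psi\Gamma_t^-\psi^{-1}\|\le C,\qquad\|\psi^{-1}\Gamma_t^+\psi\|\le Ce^{-mt}.$$

The kernel of $\Gamma_t^-$ is bounded by $C/(t+|x-y|)$ for $|x-y|\le\pi$. By Lemma 4.1, $\langle|\psi|^2\rangle_I\le C(1+M|I|)^{1/q}|\psi(y)|^2$ for $y\in I$. We apply this to the intervals with center $y$ and radius $2^jt$. Since $q>1$,
$$\int_{|x-y|\le\pi}\frac{|\psi(x)/\psi(y)|^2}{(t+|x-y|)^2}\,dx\le C\sum_{j\ge0}\frac{(1+M2^jt)^{1/q}}{2^jt}\le C(t^{-1}+M).$$
Consequently, by (2.4) and (4.1),
$$\|\psi\Gamma_t^-\psi^{-1}\nu\|_{S_3}\le C(t^{-1}+M)^{1/3}M^{2/3}.$$

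Hölder's inequality for Schatten norms, applied in (4.5), now yields
$$\|Y_m\|_{S_s}\le C(M/m)^{2/3}\|Y_{m-M}\|_{S_r},\qquad\frac1s=\frac13+\frac1r,$$
where $S_\infty$ denotes the operator norm. Using this for $m=n-2M$, $n-M$ and $n$ in turn gives $\|Y_n\|_{S_1}\le C(M/n)^2$.

Finally, the adjoint of $R_2R_1$ is $Y_n$ with $\psi$ replaced by $1/\bar\psi$. This amounts to replacing $\ell$ by $\bar\ell$, which also lies in $\mathcal A(K,q)$. $\square$

So far the constants have not depended on $M$ or $n$. We now fix $\varepsilon\in(0,1/4]$ so small that $M\le\varepsilon n$ implies $\|R_1R_2\|,\|R_2R_1\|\le1/2$. For $n\ge n_0=\lceil1/\varepsilon\rceil$, we take $M=\lfloor\varepsilon n\rfloor$. From here on, $M$ and $n$ are comparable.

Let
$$\Lambda=I-R_1-R_2=\psi P_{\ge0}\psi^{-1}-\psi^{-1}P_{\ge n}\psi .$$
Summing geometric series in the Abel sense shows that $\Lambda$ has the smooth kernel
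$$\Lambda(x,y)=\frac{\psi(x)/\psi(y)-\xi^n\psi(y)/\psi(x)}{1-\xi},\qquad\xi=e^{i(x-y)},\tag{4.6}$$
with $\Lambda(x,x)=n+\nu(x)$. Setting $\psi=1$ in (4.6) gives the kernel of $P$.

**Proposition 4.1.** *The matrix $T_n(g)$ is invertible, and $|D_n(g)|\le C|e^{Q_n(U)}|$. Regarding $T_n(g)$ as an operator on $\mathcal P_n$, let $\Pi=g^{1/2}T_n(g)^{-1}Pg^{1/2}$. Then*
$$\|\Pi\|\le C,\qquad\|\Pi-\Lambda\|_{S_1}\le C,\qquad|\Pi(x,x)|\le Cn,\tag{4.7}$$
*and for $1\le s\le3$ and $u\in L^s$,*
$$\|\Pi u\Pi\|_{S_s}+\|PuP\|_{S_s}\le Cn^{1/s}\|u\|_s.\tag{4.8}$$

*Proof.* We have $g^{1/2}=\psi e^{U_+}=\psi^{-1}e^{U_-}$. Multiplication by $e^{U_+}$ maps each $H_{\ge m}$ onto itself, and multiplication by $e^{U_-}$ maps each $H_{<m}$ onto itself. Therefore
$$\mathcal X:=\ker R_1\cap\ker R_2=g^{1/2}\mathcal P_n,\qquad\mathcal Y:=\operatorname{ran}R_1+\operatorname{ran}R_2=g^{-1/2}\mathcal P_n^\perp .$$

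Define
$$\Sigma_1=(I-R_1R_2)^{-1}R_1(I-R_2),$$
and define $\Sigma_2$ by exchanging the indices. The operator $\Sigma_1$ maps into $\operatorname{ran}R_1$, is the identity there, and vanishes on $\operatorname{ran}R_2$ and on $\mathcal X$. Thus $\Sigma_1+\Sigma_2$ is the identity on $\mathcal Y$ and vanishes on $\mathcal X$. It follows that $\mathcal X\cap\mathcal Y=\{0\}$, which says that $T_n(g)$ is invertible.

Since $\dim\mathcal X=\operatorname{codim}\mathcal Y=n$, both $\Pi$ and $I-\Sigma_1-\Sigma_2$ equal the projection onto $\mathcal X$ along $\mathcal Y$. Moreover,
$$\Sigma_1-R_1=(I-R_1R_2)^{-1}R_1R_2(R_1-I),$$
and similarly for $\Sigma_2-R_2$. So Lemma 4.3 gives the first two bounds in (4.7).

Next, fix a smooth compactly supported function $\eta$ equal to $1$ on $[0,1]$, and let $k_n=\sum_j\eta(j/n)e_j$. Then $k_n*v=v$ for $v\in\mathcal P_n$. Also $|k_n(t)|\le C_Nn(1+n|t|)^{-N}$ for $|t|\le\pi$ and every $N$. By (4.2), $|g(x)/g(y)|\le C(1+n|x-y|)^C$. Taking $N$ large and applying the Cauchy–Schwarz inequality,
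$$|g(x)|\,|v(x)|^2\le Cn\,\|g^{1/2}v\|_2^2,\qquad v\in\mathcal P_n .$$

Let $E_1$ and $E_2$ be the orthogonal projections onto $\mathcal X$ and onto $\mathcal Y^\perp=\overline{g^{1/2}}\,\mathcal P_n$. The last inequality shows that
$$\int|E_i(x,y)|^2\mu(dy)=E_i(x,x)\le Cn .$$
As $\Pi=E_1\Pi E_2$, the third bound in (4.7) follows. By (2.4), we also have
$$\|\Pi u\Pi\|_{S_s}\le C\,\big\|E_2|u|^{1/2}\big\|_{S_{2s}}\big\||u|^{1/2}E_1\big\|_{S_{2s}}\le Cn^{1/s}\|u\|_s .$$
The same argument applies to $PuP$.

Finally, the Geronimo–Case–Borodin–Okounkov identity [16, 4, 2] states, for a trigonometric polynomial $U$ with $U_0=0$, that
$$D_n(e^U)=\exp\Big(\sum_{k\ge1}kU_kU_{-k}\Big)\det\big(I-P_{\ge n}e^{-U^*}P_{<0}e^{U^*}P_{\ge n}\big).$$
The sum equals $Q_n(U)$, because $M\le n$. The operator subtracted from $I$ is similar to $R_2R_1R_2$. Hence the determinant has modulus at most $\exp\|R_2R_1R_2\|_{S_1}\le C$. $\square$

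We also need to know that the smooth part of the symbol has only a bounded effect on the second order term in $W$.

**Proposition 4.2.** *We have $\operatorname{tr}(\Pi W\Pi)^2=\operatorname{tr}(PWP)^2+O(1)$.*

*Proof.* Let $w=W1_{\{|W|\le1\}}$. Then $\|W-w\|_1\le\|W\|_3^3\le C/n$. By (4.8) with $s=1$ and $s=3$, replacing $W$ by $w$ changes each trace by $O(1)$. Since $w$ is bounded, (4.7) gives
$$\operatorname{tr}(w\Pi w\Pi)=\operatorname{tr}(w\Lambda w\Lambda)+O(1).$$
It remains to bound
$$\int_{-\pi}^\pi\int_{|x-y|\le\pi}|w(x)w(y)|\,\big|\Lambda(x,y)\Lambda(y,x)-P(x,y)P(y,x)\big|\,dy\,dx.\tag{4.9}$$

First suppose $y=x+h$ with $|h|\le1/M$. By (4.6) and (4.1), the difference of products is at most $Cn|\Delta_hU^*(x)|/|h|$. By Hölder's inequality, this part of (4.9) is at most
$$CM^{-1}n\,\|W\|_3^2\,\|(U^*)'\|_3\le C .$$

For the remaining part, (4.6) gives
$$\Lambda(x,y)\Lambda(y,x)=\frac{2-\xi^ne^{U^*(x)-U^*(y)}-\xi^{-n}e^{U^*(y)-U^*(x)}}{|1-\xi|^2}.$$
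Let $H=2^j/M<\pi$ with $j\ge0$. Cover the region $H<|x-y|\le2H$ by squares $I\times I$, where the intervals $I$ have length $5H$ and bounded overlap. The contribution of this region to (4.9) is at most
$$C\sum_I|I|^{-2}\iint_{I\times I}|w(x)w(y)|\,\big|e^{U^*(x)-U^*(y)}-1\big|\,dx\,dy.\tag{4.10}$$
Put $w_I=\langle|w|^3\rangle_I^{1/3}$ and $o_I=o_I(U^*)$. By (4.1) and (2.1),
$$\sum_Iw_I^3\le\frac C{MH},\qquad\sum_Io_I^3\le C.\tag{4.11}$$

Fix $I$, and let $v=\pm(U^*-\langle U^*\rangle_I)$. Lemma 4.2 applies to $qv$ with a constant $\tau$, and gives
$$\big\langle e^{q\operatorname{Re}v}1_{\{|qv|>\tau\}}\big\rangle_I\le Co_I^3 .$$
By (4.3), $e^{\operatorname{Re}v}\le C(MH)^{1/q}$ on $I$. Hence
$$\big\langle|e^v-1|^{3/2}\big\rangle_I\le Co_I^{3/2}+C(MH)^{(3/2-q)/q}o_I^3 .$$
Put $\sigma=1/q-2/3\ge0$. Since $o_I\le C$ and $MH\ge1$, Hölder's inequality yields
$$\big\langle|w|\,|e^v-1|\big\rangle_I\le C(MH)^\sigma w_Io_I .$$

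Now use the identity $st-1=(s-1)(t-1)+(s-1)+(t-1)$ with $s=e^{v(x)}$ and $t=e^{-v(y)}$. It shows that the term of (4.10) corresponding to $I$ is at most $C(MH)^{2\sigma}w_I^2o_I$. By (4.11) and Hölder's inequality, (4.10) is at most
$$C(MH)^{2\sigma-2/3}=C\,2^{-j(2-2/q)} .$$
This is summable in $j$ because $q>1$. $\square$

*Proof of Theorem 2.1.* Let $B=\Pi(e^W-1)\Pi$. The range of $B$ lies in $\mathcal X$, and on $\mathcal X$ the operator $I+B$ is similar to $T_n(g)^{-1}T_n(e^\ell)$. Thus
$$D_n(e^\ell)=D_n(g)\det(I+B).\tag{4.12}$$
Write $B=B_1+B_2+B_3$, where $B_1=\Pi W\Pi$ and $B_2=\frac12\Pi W^2\Pi$. By (4.1), (4.4) and (4.8),
$$\|B_1\|_{S_3}+\|B_2\|_{S_{3/2}}+\|B_3\|_{S_1}\le C .$$
Hence $\|B\|_{S_3}\le C$, and
$$\operatorname{tr}B-\tfrac12\operatorname{tr}B^2=\operatorname{tr}B_1+\operatorname{tr}B_2-\tfrac12\operatorname{tr}B_1^2+O(1).\tag{4.13}$$

Let $\delta(x)=\Pi(x,x)-n-\nu(x)$, which is the diagonal of the kernel of $\Pi-\Lambda$. By (4.7) and (4.1), $\|\delta\|_1\le C$ and $\|\delta\|_\infty\le Cn$. So $\|\delta\|_{3/2}\le Cn^{1/3}$ and $\|\delta\|_3\le Cn^{2/3}$. We also have $\|\nu\|_3\le Cn^{2/3}$ and $W_0=0$. Therefore
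$$\operatorname{tr}B_1=\int W(n+\nu+\delta)\,d\mu=\sum_k|k|U_kW_{-k}+O(1),$$
$$\operatorname{tr}B_2=\frac12\int W^2(n+\nu+\delta)\,d\mu=\frac n2\sum_kW_kW_{-k}+O(1).$$
By Proposition 4.2,
$$\operatorname{tr}B_1^2=\sum_k(n-|k|)^+W_kW_{-k}+O(1).$$

Since $U_k=0$ for $|k|>n$, the right side of (4.13) equals
$$\sum_k|k|U_kW_{-k}+Q_n(W)+O(1)=Q_n(\ell)-Q_n(U)+O(1).$$
The theorem follows from (4.12), (2.5) and Proposition 4.1. $\square$

## 5. Proofs of Theorem 3.1 and Corollary 3.1

*Proof of Theorem 3.1.* First let $V$ be a trigonometric polynomial. For $k\ge1$,
$$\ell_k=V_k-\frac1k\sum_ja_jz_j^{-k},\qquad\ell_{-k}=V_{-k}-\frac1k\sum_jb_jz_j^{k}.$$
For $|z|=1$ and $z\ne1$,
$$\sum_{k\ge1}\frac{\min(k,n)}{k^2}=\log n+\gamma+1+o(1),\qquad\sum_{k\ge1}\frac{\min(k,n)}{k^2}z^k\to-\log(1-z).\tag{5.1}$$
Substituting these in (1.6) shows that (3.1) is equivalent to (1.3), and so holds in this case.

Now let $V\in\mathcal B_0$, and put $\ell^\circ=\ell-V$ and $V^{(N)}=J_N*V$. We have
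$$\|\Delta_h(V-V^{(N)})\|_3\le2\min\big(\|\Delta_hV\|_3,\ \|V-V^{(N)}\|_3\big).$$
It follows that $\delta_N:=[V-V^{(N)}]\to0$.

Up to bounded functions, $\operatorname{Re}\ell^\circ$ and $\operatorname{Re}(\ell^\circ)^*$ are
$$\sum_j\operatorname{Re}(a_j+b_j)\log|e^{i\theta}-z_j|\qquad\text{and}\qquad\sum_j\operatorname{Re}(a_j-b_j)\log|e^{i\theta}-z_j| .$$
An elementary calculation shows that $A(\sum_js_j\log|e^{i\theta}-z_j|)<\infty$ when every $s_j>-1$. So by (1.2), there is $q_1\in(1,3/2]$ for which $A(q_1\operatorname{Re}\ell^\circ)$ and $A(\pm q_1\operatorname{Re}(\ell^\circ)^*)$ are finite.

Choose $q\in(1,q_1)$, and define $q_2$ by $1/q=1/q_1+1/q_2$. Choose $c>0$ so that $[v]\le2c$ implies $q_2[v]\le c_0$ and $q_2[v^*]\le c_0$. Then fix $N_0$ with $\delta_{N_0}\le c$.

If $[v]\le c$, then $\ell+v$ is the sum of $\ell^\circ$, the fixed trigonometric polynomial $V^{(N_0)}$, and a function of seminorm at most $2c$. By (2.2) and (2.3), there is $K$ such that $\ell+v\in\mathcal A(K,q)$ for all such $v$. In particular, $e^\ell$ is integrable. Theorem 2.1 gives
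$$|F_n(\ell+v)|\le C\qquad\text{for }[v]\le c\text{ and }n\ge n_0.\tag{5.2}$$

Take $N$ with $\delta_N<c$, and consider the function
$$\zeta\mapsto F_n\big(\ell+\zeta(V^{(N)}-V)\big),\qquad|\zeta|\delta_N<c .$$
The corresponding symbols are locally uniformly bounded in $L^q$, so their Fourier coefficients are analytic in $\zeta$ by Morera's theorem. Hence this function is analytic. By (5.2) and Schwarz's lemma,
$$\big|F_n(\ell^\circ+V^{(N)})-F_n(\ell)\big|\le2C\delta_N/c,\qquad n\ge n_0 .$$
Let $n\to\infty$, using the first part of the proof, and then let $N\to\infty$. $\square$

The following lemma handles the neighborhood of the singular point in both applications.

**Lemma 5.1.** *Let $s\in\{2,3\}$. Suppose $V$ is continuous off $2\pi\mathbb Z$, and $V(\theta)-\log L(1/|\theta|)\to0$ as $\theta\to0$, where $L$ is slowly varying. If*
$$\lim_{N\to\infty}\limsup_{h\downarrow0}\ \frac1h\int_{Nh\le|\theta|\le\pi}|\Delta_hV|^s\,d\theta=0,\tag{5.3}$$
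*then $\|\Delta_hV\|_s^s=o(h)$.*

*Proof.* For fixed $N$,
$$\frac1h\int_{|\theta|<Nh}|\Delta_hV|^s\,d\theta=\int_{-N}^N|V(hx+h)-V(hx)|^s\,dx .$$
The integrand tends to $0$ for $x\ne0,-1$, by slow variation. By Potter's bounds (Theorem 1.5.6 of [3]), for small $h$ it is at most $C(1+|\log|x||+|\log|x+1||)^s$. The result follows by dominated convergence. $\square$

*Proof of Corollary 3.1.* Here $|V'(\theta)|\le C/|\theta|$, so $|\Delta_hV(\theta)|\le Ch/|\theta|$ for $2h\le|\theta|\le\pi$. Thus (5.3) holds with $s=3$, and $V\in\mathcal B_0$. We apply Theorem 3.1 with $a_1=b_1=d$ and $\theta_1=0$.

Since $\ell_{\pm k}=V_k-d/k$ for $k\ge1$, in view of (5.1) it suffices to show that
$$\sum_{k\in\mathbb Z}\min(1,n/|k|)V_k=\log L(n)+o(1).\tag{5.4}$$
The left side equals $\int K_nV\,d\mu$, where
$$K_n(\theta)=\sum_{m\ge n}\frac n{m(m+1)}\cdot\frac{\sin((m+\frac12)\theta)}{\sin(\theta/2)},\qquad\int K_n\,d\mu=1 .$$
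A termwise estimate gives $|K_n(\theta)|\le Cn\log(e/|n\theta|)$ for $|\theta|\le1/n$. Summation by parts gives $|K_n(\theta)|\le C/(n\theta^2)$ for $1/n\le|\theta|\le\pi$.

Put $\theta=x/n$. The difference $V(x/n)-\log L(n)$ tends to $0$ for each $x\ne0$, and is bounded by $C|\log|x||$. So (5.4) follows by dominated convergence. $\square$

## 6. Proofs under the domain of attraction condition

Assume the walk is aperiodic and (1.5) holds. Let $r(\theta)=|1-\phi(\theta)|$. This function is even, is continuous and positive for $0<|\theta|\le\pi$, and is regularly varying at $0$ with index $\alpha$.

**Lemma 6.1.** *Let $0<\beta<\alpha$ if $\alpha\le1$, and let $0<\beta<\alpha/2$ if $\alpha>1$. Then*
$$|\Delta_h\phi(\theta)|\le C(h/|\theta|)^\beta r(\theta)\qquad\text{for }0<h\le|\theta|\le\pi .$$

*Proof.* We have
$$\Delta_h\phi(\theta)=(\phi(h)-1)+\mathbb E\big[(e^{i\theta X}-1)(e^{ihX}-1)\big].\tag{6.1}$$
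The first term satisfies the required bound, by Potter's bounds. Since $\mathbb E|e^{i\theta X}-1|^2\le2r(\theta)$, the second term is at most $2\sqrt{r(\theta)r(h)}$. This suffices when $\alpha>1$.

Now let $\alpha\le1$. The truncation inequality gives $\mathbb P(|X|>2/u)\le2\sup_{|t|\le u}r(t)$. So by Potter's bounds, for every small $\varepsilon>0$,
$$\mathbb P(|\theta X|>y)\le Cr(\theta)\max(y^{-\alpha-\varepsilon},y^{-\alpha+\varepsilon}),\qquad y>0 .$$
Using $|e^{ihX}-1|\le2|hX|^\beta$, the second term in (6.1) is at most
$$4(h/|\theta|)^\beta\,\mathbb E\min\big(|\theta X|^\beta,|\theta X|^{1+\beta}\big).$$
Since $\beta<\alpha<1+\beta$, the tail bound shows that the expectation is at most $Cr(\theta)$. $\square$

*Proof of Theorem 3.2.* Let $\ell=\log(1-\phi)$, with the principal branch. For $0<t<1$ we have $r/2\le|1-t\phi|\le2$, so $\log(1-t\phi)\to\ell$ in $L^2$ as $t\uparrow1$. Expanding the logarithm and using monotone convergence gives $\ell_k=-c_k$.

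Put $a=\alpha\rho$, $b=\alpha(1-\rho)$ and $V=\ell-\lambda_{a,b}$. Then (1.2) holds. As $\theta\downarrow0$,
$$\lambda_{a,b}(\theta)=\alpha\log\theta-i\pi(a-b)/2+o(1).$$
Hence (1.5) and complex conjugation show that $V(\theta)-\log L(1/|\theta|)\to0$ as $\theta\to0$.

For $2h\le|\theta|\le\pi$, the numbers $1-\phi(\theta)$ and $1-\phi(\theta+h)$ lie in the right half plane and have comparable moduli. Thus
$$|\Delta_hV(\theta)|\le C\,\frac{|\Delta_h\phi(\theta)|}{r(\theta)}+C\,\frac h{|\theta|}.\tag{6.2}$$

Let $s\in\{2,3\}$ and suppose $\alpha>1/s$. We may then take $1/s<\beta<1$ in Lemma 6.1. By (6.2), the normalized integral in (5.3) is at most $CN^{1-\beta s}$, so Lemma 5.1 gives
$$\|\Delta_hV\|_s^s=o(h).\tag{6.3}$$
With $s=3$, this says that $V\in\mathcal B_0$, and (3.2) follows from Theorem 3.1.

Next suppose $\alpha\le1/3$ and $p_k=O(|k|^{-1-\alpha}L(|k|))$. By the Hausdorff–Young inequality and Karamata's theorem,
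$$\|\Delta_h\phi\|_3^{3/2}\le\sum_k\big(p_k\min(2,|k|h)\big)^{3/2}\le Ch^{1/2}r(h)^{3/2}.$$
For $Nh\le|\theta|\le\pi$ we have $r(\theta)\ge cN^{\alpha/2}r(h)$. By (6.2), the normalized integral in (5.3), with $s=3$, is at most $C(N^{-3\alpha/2}+N^{-2})$. Again $V\in\mathcal B_0$, and (3.2) holds.

Finally, let $\alpha>1/2$, so that (6.3) holds with $s=2$. Averaging Parseval's identity over $0<h<2/n$ gives $\sum_{|k|>n}|V_k|^2=o(1/n)$. By the Cauchy–Schwarz inequality,
$$Q_{n+1}(\ell)-Q_n(\ell)-\ell_0=\sum_{k>n}\Big(V_k-\frac ak\Big)\Big(V_{-k}-\frac bk\Big)=\frac{ab+o(1)}n .$$
Therefore $\exp(Q_n(\ell)-n\ell_0)$ is regularly varying with index $ab$. The last assertion now follows from (3.2). $\square$

## 7. The case $\alpha\le1/3$

Both parts of Theorem 3.3 come from an inequality that holds for every random walk. Its proof uses Kac's expansion in closed paths [20] and Spitzer's combinatorial lemma [26].

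The lemma concerns fixed real numbers $x_1,\dots,x_m$. It states that the maximum of their partial sums, including the empty sum, taken in uniformly random order, has the same law as
$$\sum_{\mathcal C}\Big(\sum_{i\in\mathcal C}x_i\Big)^+ .$$
Here $\mathcal C$ runs over the cycles of a uniformly random permutation of $\{1,\dots,m\}$.

**Proposition 7.1.** *For every random walk on $\mathbb Z$, every $n\ge1$ and every $0<t<1$,*
$$F_n\big(\log(1-t\phi)\big)\le\exp\big(-\tfrac12t^3\,n\,p_n^2\,p_{-2n}\big).\tag{7.1}$$
*If the walk is aperiodic and (1.5) holds, this is also true for $t=1$.*

*Proof.* Let $\mathsf R_m=\max_{0\le j\le m}S_j-\min_{0\le j\le m}S_j$. A closed path of range $\mathsf R_m$ has $(n-\mathsf R_m)^+$ translates inside $\{0,\dots,n-1\}$. Hence
$$\log D_n(1-t\phi)=-\sum_{m\ge1}\frac{t^m}m\,\mathbb E\big[(n-\mathsf R_m)^+;\,S_m=0\big].$$

The Fourier coefficients of $\ell=\log(1-t\phi)$ are $\ell_k=-\sum_mt^m\,\mathbb P(S_m=k)/m$. Therefore
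$$\begin{aligned}\sum_{k\ge1}\min(k,n)\ell_k\ell_{-k}&=\sum_{m\ge2}t^m\sum_{j=1}^{m-1}\frac{\mathbb E[\min(S_j^+,n);\,S_m=0]}{j(m-j)}\\&=\sum_{m\ge2}\frac{t^m}m\sum_{j=1}^{m-1}\frac{\mathbb E[\min(|S_j|,n);\,S_m=0]}j .\end{aligned}$$
The second equality uses $m/(j(m-j))=1/j+1/(m-j)$, and the fact that $S_j^+$ and $S_{m-j}^-$ have the same law on $\{S_m=0\}$. Consequently,
$$-\log F_n(\ell)=\sum_{m\ge1}\frac{t^m}m\,\mathbb E[Z_m;\,S_m=0],\tag{7.2}$$
where
$$Z_m=\sum_{j=1}^{m-1}\frac{\min(|S_j|,n)}j-\min(\mathsf R_m,n).$$

Condition on the multiset of the first $m$ steps, assumed to have sum $0$, and write $\mathbb E'$ for the conditional expectation. A given set of size $j$ is the support of a cycle of a uniform permutation with probability $j^{-1}\binom mj^{-1}$. Since $x\mapsto\min(x,n)$ is subadditive on $[0,\infty)$, Spitzer's lemma gives
$$\mathbb E'\min\Big(\max_{0\le j\le m}S_j,\,n\Big)\le\sum_{j=1}^{m-1}\frac{\mathbb E'\min(S_j^+,n)}j .$$
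Adding the same inequality for $-S$, and using subadditivity once more, we obtain $\mathbb E'Z_m\ge0$.

We may therefore bound (7.2) below by the contribution of $m=3$ and the multiset $\{n,n,-2n\}$. This multiset has probability $3p_n^2p_{-2n}$, and on it $Z_3=n/2$. This proves (7.1).

Under (1.5), $\log(1-t\phi)\to\log(1-\phi)$ in $L^2$ as $t\uparrow1$. So both $D_n$ and $Q_n$ converge, and (7.1) holds at $t=1$. $\square$

The examples place extra mass on a sparse set, as in Williamson's counterexamples to the strong renewal theorem [29].

*Proof of Theorem 3.3.* (i) Let $p_{\pm8^j}=p_{\pm2\cdot8^j}=2^{-j}/4$ for $j\ge1$. Then $\phi$ is a real lacunary series, Hölder continuous of exponent $1/3$, and so is $V=\log(1-\phi/2)$. For $n=8^j$ we have $np_n^2p_{-2n}=1/64$. Hence (7.1), with $t=1/2$, gives $F_n(V)\le e^{-1/1024}$ along this sequence. But (3.1) would require $F_n(V)\to1$.

(ii) For $k\ge1$, let $p_k=p_{-k}$ be proportional to
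$$k^{-1-\alpha}\log(1+k)+k^{-1/3}\sqrt{\log k}\;1_{\{k=8^j\text{ or }k=2\cdot8^j\text{ for some }j\ge1\}},$$
and let $p_0=0$. The second term contributes $O(x^{-1/3}\sqrt{\log x})$ to $\mathbb P(|X|>x)$. Since $\alpha\le1/3$, it follows that $\mathbb P(|X|>x)\sim Cx^{-\alpha}\log x$.

The walk is therefore aperiodic and satisfies (1.5) with $\rho=1/2$. Along $n=8^j$,
$$np_n^2p_{-2n}\ge c(\log n)^{3/2}\to\infty .$$
By Proposition 7.1, $F_n(\log(1-\phi))\to0$ along this sequence. $\square$

## References

[1] Basor, E. (1978). Asymptotic formulas for Toeplitz determinants. *Trans. Amer. Math. Soc.* **239** 33–65.

[2] Basor, E. and Widom, H. (2000). On a Toeplitz determinant identity of Borodin and Okounkov. *Integral Equations Operator Theory* **37** 397–401.

[3] Bingham, N. H., Goldie, C. M. and Teugels, J. L. (1987). *Regular Variation*. Cambridge Univ. Press.

[4] Borodin, A. and Okounkov, A. (2000). A Fredholm determinant formula for Toeplitz determinants. *Integral Equations Operator Theory* **37** 386–396.

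[5] Böttcher, A. and Silbermann, B. (1985). Toeplitz matrices and determinants with Fisher–Hartwig symbols. *J. Funct. Anal.* **63** 178–214.

[6] Böttcher, A. and Silbermann, B. (2006). *Analysis of Toeplitz Operators*, 2nd ed. Springer.

[7] Bradinoff, N. and Duits, M. (2026). On Toeplitz determinants and CUE linear statistics with slow Fourier decay. arXiv:2608.13182.

[8] Conway, T. O. and Deift, P. (2018). Asymptotics of polynomials orthogonal with respect to a logarithmic weight. *SIGMA* **14** 056.

[9] Deift, P., Its, A. and Krasovsky, I. (2011). Asymptotics of Toeplitz, Hankel, and Toeplitz+Hankel determinants with Fisher–Hartwig singularities. *Ann. of Math.* **174** 1243–1299.

[10] Deift, P., Its, A. and Krasovsky, I. (2012). On the asymptotics of a Toeplitz determinant with singularities. arXiv:1206.1292.

[11] Deift, P. and Piorkowski, M. (2024). Recurrence coefficients for orthogonal polynomials with a logarithmic weight function. *SIGMA* **20** 004.

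[12] Diaconis, P. and Evans, S. N. (2001). Linear functionals of eigenvalues of random matrices. *Trans. Amer. Math. Soc.* **353** 2615–2633.

[13] Ehrhardt, T. (2001). A status report on the asymptotic behavior of Toeplitz determinants with Fisher–Hartwig singularities. *Oper. Theory Adv. Appl.* **124** 217–241.

[14] Fisher, M. E. and Hartwig, R. E. (1968). Toeplitz determinants: Some applications, theorems, and conjectures. *Adv. Chem. Phys.* **15** 333–353.

[15] Garnett, J. B. (2007). *Bounded Analytic Functions*, revised ed. Springer.

[16] Geronimo, J. S. and Case, K. M. (1979). Scattering theory and polynomials orthogonal on the unit circle. *J. Math. Phys.* **20** 299–310.

[17] Hunt, R., Muckenhoupt, B. and Wheeden, R. (1973). Weighted norm inequalities for the conjugate function and Hilbert transform. *Trans. Amer. Math. Soc.* **176** 227–251.

[18] Inoue, A. (2008). AR and MA representation of partial autocorrelation functions, with applications. *Probab. Theory Related Fields* **140** 523–551.

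[19] Johansson, K. (1988). On Szegő's asymptotic formula for Toeplitz determinants and generalizations. *Bull. Sci. Math.* **112** 257–304.

[20] Kac, M. (1954). Toeplitz matrices, translation kernels and a related problem in probability theory. *Duke Math. J.* **21** 501–509.

[21] Kesten, H. (1961). Random walks with absorbing barriers and Toeplitz forms. *Illinois J. Math.* **5** 267–290.

[22] Klich, I. and Rajagopal, R. (2026). An elementary approach to the Szegő theorems. arXiv:2610.12724.

[23] Muckenhoupt, B. (1972). Weighted norm inequalities for the Hardy maximal function. *Trans. Amer. Math. Soc.* **165** 207–226.

[24] Peller, V. V. (2003). *Hankel Operators and Their Applications*. Springer.

[25] Simon, B. (2005). *Trace Ideals and Their Applications*, 2nd ed. Amer. Math. Soc.

[26] Spitzer, F. (1956). A combinatorial lemma and its application to probability theory. *Trans. Amer. Math. Soc.* **82** 323–339.

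[27] Spitzer, F. and Stone, C. J. (1960). A class of Toeplitz forms and their application to probability theory. *Illinois J. Math.* **4** 253–277.

[28] Widom, H. (1973). Toeplitz determinants with singular generating functions. *Amer. J. Math.* **95** 333–383.

[29] Williamson, J. A. (1968). Random walks and Riesz kernels. *Pacific J. Math.* **25** 393–415.
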